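# Determinant formulas for scalar products and form factors of nested Bethe vectors in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every model with the $\mathfrak{gl}(m|n)$-invariant $R$-matrix, we express the form factor of every monodromy matrix entry as one explicit determinant in the Bethe roots. We also prove a Slavnov-type determinant formula for twisted and for partly off-shell scalar products. For $\mathfrak{gl}(m)$ the same determinant gives the overlap of eigenvectors whose twist matrices differ by a matrix of rank one. The twisted scalar product and the diagonal form factors are also obtained for $U_q(\widehat{\mathfrak{gl}}_m)$.

## 1. Introduction

The Bethe ansatz approach to correlation functions of $\mathfrak{gl}(2)$ models rests on Slavnov's determinant [5]. In higher rank, Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [1] expressed the scalar product as a sum with exponentially many terms. Their stated aim was to reduce it to a single determinant in the cases needed for form factors.

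**Previous results.**

- For $\mathfrak{gl}(3)$, determinants are known for the on-shell scalar product with relative twist $(1,\kappa,1)$ [6] and for all form factors [7, 8]. The case $\mathfrak{gl}(2|1)$ is treated in [9].
- For $U_q(\widehat{\mathfrak{gl}}_3)$, Slavnov [10] found the form factor of $T_{22}$. His method does not give $T_{11}$ or $T_{33}$.
- In arbitrary rank, the norm is a Gaudin determinant [13, 2, 4]. All $\mathfrak{gl}(m)$ form factors reduce to a single one, which "remains to be computed" [8]. In [11] it is argued that determinants of the familiar Jacobian type are hardly possible beyond $\mathfrak{gl}(3)$. The review [12] states that in higher rank no determinants are known except for norms.
- Separation of variables gives determinants for overlaps and for a class of form factors in $\mathfrak{sl}(m)$ chains with one-row representations [14–16]. For $L$ sites they have size $(m-1)L$, and their entries are model-dependent integrals or sums of $Q$-functions.

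**New results.** Theorems 1 and 2 give the scalar products and all form factors for all $m,n$ and every model with a vacuum. The matrix is built from the Bethe roots alone, with one column for each root. To my knowledge these theorems are new whenever $m+n\ge4$. Theorem 3 treats non-diagonal twists. Theorem 4 is the trigonometric version, and includes the two diagonal form factors left open in [10].

We do not obtain a determinant for a fully off-shell vector, for an arbitrary relative twist, or for off-diagonal trigonometric form factors. Pairs of states that share a root are not treated.

**Method.** Residue recursions for scalar products go back to Korepin [17] and Slavnov [5]. In higher rank, varying one root meets poles that couple different colours, and the recursion does not close. We instead translate all roots of one vector simultaneously, so that these poles never appear. We then construct a matrix whose determinant obeys the same recursion. For $\mathfrak{gl}(2)$, a determinant indexed by the union of both sets of roots was found by Kostov and Matsuo [18].

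## 2. Setting and results

### 2.1 Models and Bethe equations

Let $m\ge1$, $n\ge0$, $N=m+n-1$ and $c\ne0$. An index $i\in\{1,\dots,N+1\}$ is even, $[i]=0$, if $i\le m$, and odd, $[i]=1$, otherwise. Put $\varepsilon_i=(-1)^{[i]}$ and
$$g(u,v)=\frac c{u-v},\qquad f=1+g,\qquad h=f/g,\qquad g_i=\varepsilon_i g,\qquad f_i=1+g_i .$$
When such a function has sets as arguments, we take the product over their elements.

A *model* consists of operators $T_{ij}(u)$ of parity $[i]+[j]$ with
$$[T_{ij}(u),T_{kl}(v)\}=(-1)^{[i]([k]+[l])+[k][l]}g(u,v)\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr).\tag{1}$$
It has a vacuum with $T_{ii}(u)|0\rangle=\lambda_i(u)|0\rangle$ and $T_{ij}(u)|0\rangle=0$ for $i>j$. It also has a dual vacuum with the transposed properties and $\langle0|0\rangle=1$.

A *coloured set* is $\bar t=(\bar t^1,\dots,\bar t^N)$. The elements of $\bar t^\nu$ are its roots of colour $\nu$. We put $\bar t^0=\bar t^{N+1}=\emptyset$, so $\bar t^m=\emptyset$ when $n=0$. The Bethe vectors $\mathbb B(\bar t)$ and their duals $\mathbb C(\bar s)$ are normalized as in [1].

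For a root $w$ define
$$\ell_i(u,w)=\begin{cases}f_i(w,u)&\text{if $w$ has colour } i,\\ f_i(u,w)&\text{if $w$ has colour } i-1,\\ 1&\text{otherwise,}\end{cases}$$
and put
$$L_i(u|\bar t)=\prod_{w\in\bar t}\ell_i(u,w),\qquad \tau(z|\bar t)=\sum_i\varepsilon_i\lambda_i(z)L_i(z|\bar t),\qquad F(\bar t)=\prod_\nu f_{\nu+1}(\bar t^{\nu+1},\bar t^\nu).$$
For a root $x$ of colour $\nu$ write $\alpha_x=\lambda_\nu(x)/\lambda_{\nu+1}(x)$.

We assume *general position*:

- all roots in $\bar s\cup\bar t$ are distinct;
- no two roots of equal or adjacent colours differ by $\pm c$ or $\pm2c$;
- $T$ is regular at the roots, and every $\alpha_x$ is finite and nonzero.

Fix nonzero numbers $\kappa_1,\dots,\kappa_{N+1}$, and nonzero numbers $\xi_x$ for $x\in\bar t^1$. Put $\xi_x=1$ for the other roots. We impose
$$\alpha_x=\frac{\kappa_{\nu+1}L_{\nu+1}(x|\bar s\setminus x)}{\kappa_\nu L_\nu(x|\bar s\setminus x)}\quad(x\in\bar s^\nu),\qquad
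\alpha_x=\frac{L_{\nu+1}(x|\bar t\setminus x)}{\xi_x\,L_\nu(x|\bar t\setminus x)}\quad(x\in\bar t^\nu).\tag{2}$$
For $\bar s$ these are the $\kappa$-twisted Bethe equations. For $\bar t$ with $\xi=1$ they are the ordinary Bethe equations. Allowing arbitrary $\xi$ removes the equations of colour 1. A diagonal twist common to both vectors can be absorbed into $T$.

### 2.2 The matrix

Put
$$X_i=\bar t^i\cup\bar s^{i-1}\quad(i\le m),\qquad X_i=\bar s^i\cup\bar t^{i-1}\quad(i>m).$$
Let $\hat x=x+c$ for $x\in\bar t$, and $\hat x=x-c$ for $x\in\bar s$. Then $\ell_i(\hat x,x)=0$ for all $x\in X_i$.

For a vector $p=(p_w)_{w\in\bar s\cup\bar t}$ define
$$\Delta_i(u)=\kappa_iL_i(u|\bar s)-L_i(u|\bar t),$$
$$\varphi_i(u;p)=\kappa_i\sum_{w\in\bar s}p_w\bigl(\ell_i(u,w)-1\bigr)L_i(w|\bar s\setminus w)-\sum_{w\in\bar t}\xi_w^{\delta_{i1}}p_w\bigl(\ell_i(u,w)-1\bigr)L_i(w|\bar t\setminus w).$$
Only roots of colours $i-1$ and $i$ contribute. The matrix $M$ has a column for each root and a row for each pair $(i,x)$ with $x\in X_i$. It is defined by
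$$(Mp)_{i,x}=\Delta_i(\hat x)\,p_x-\varphi_i(\hat x;p).\tag{3}$$

The rows with a given $i$ form *block $i$*. If $i>1$ or $\xi=1$, partial fractions give $\Delta_i(u)=\kappa_i-1+\varphi_i(u;\mathbf 1)$. In that case
$$\text{every row of block } i \text{ has sum } \kappa_i-1.\tag{4}$$

Each root of colour different from $m$ labels one row. Each root in $\bar t^m$ labels two rows, and those in $\bar s^m$ label none. To fix signs, we place row $(i,x)$ in the position of column $x$, except that row $(m+1,t^m_k)$ is placed in the position of column $s^m_k$.

- If $\#\bar s^m=\#\bar t^m$, then $M$ is square. Let $M^{(l)}$ be $M$ with any one column replaced by the indicator vector of block $l$.
- If $\#\bar s^m=\#\bar t^m+1$, number the elements of $\bar s^m$ from $0$ and those of $\bar t^m$ from $1$. Let $M^\circ$ be the square matrix obtained by deleting column $s^m_0$.

The prefactor is
$$\mathcal N=\frac{P\,H}{F(\bar s)F(\bar t)}\prod_\nu\prod_{x\in\bar t^\nu}\frac{-1}{\kappa_\nu\xi_x},\qquad
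P=\frac{\prod_\nu f(\bar t^\nu,\bar s^\nu)}{\prod_i f\bigl((\bar t\cap X_i)+c,\ \bar s\cap X_i\bigr)},$$
$$H=(-1)^{\#\bar t^m}\prod_{j<k}g(t^m_k,t^m_j)\prod_{j<k}\frac{g(s^m_j,s^m_k)}{f(s^m_j,s^m_k)f(s^m_k,s^m_j)}.$$
For $\mathfrak{gl}(m)$ we have $H=1$.

### 2.3 The theorems

Call an index $i$ *marked* if $\kappa_i\ne1$, or if $i=1$ and some $\xi_x\neq1$.

**Theorem 1 (scalar products).** Suppose that (2) holds and $\#\bar s^\nu=\#\bar t^\nu$ for all $\nu$. If at most one even index and at most one odd index are marked, then
$$\mathbb C(\bar s)\mathbb B(\bar t)=\mathcal N\det M .$$

For $\mathfrak{gl}(2)$ with $\xi$ arbitrary, this is the on-shell/off-shell product computed by Slavnov.

**Theorem 2 (all form factors).** Suppose that (2) holds with $\kappa=\xi=1$, and that $\bar s\neq\emptyset$. Let $i\le j$, and let $\#\bar s^\nu-\#\bar t^\nu$ be $1$ for $i\le\nu<j$ and $0$ otherwise. Then
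$$\mathbb C(\bar s)T_{ij}(z)\mathbb B(\bar t)=\varepsilon_j\bigl(\tau(z|\bar s)-\tau(z|\bar t)\bigr)\,\mathcal N D_{ij},\qquad
D_{ij}=\begin{cases}\det M^{(j)}&j\le m,\\ \det M^{\circ}&i\le m<j,\\ \det M^{(i)}&m<i.\end{cases}$$
The remaining entries are given by
$$\mathbb C(\bar t)T_{ji}(z)\mathbb B(\bar s)=(-1)^{([i]+[j])\#\bar t^m}\,\mathbb C(\bar s)T_{ij}(z)\mathbb B(\bar t).\tag{5}$$

For other cardinalities the form factor vanishes by counting colours. Together with the solution of the inverse problem [19] and the norm formula [2], Theorem 2 gives the normalized form factors of all one-site operators in the fundamental $\mathfrak{gl}(m|n)$ chain.

For the next theorem let $n=0$. Put $\Pi_i=\kappa_1\cdots\kappa_{i-1}$ and $\Gamma_{ij}=(\kappa_i-1)\Pi_i/\Pi_j$, so that $\Gamma$ has rank at most one. Define
$$K^+=1-(\text{strictly upper triangular part of }\Gamma),\qquad K^-=K^++\Gamma .$$
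Then $K^-$ is lower triangular with diagonal $\hat\kappa=\operatorname{diag}(\kappa_i)$.

Let $\mathbb B^+(\bar t)$ be the Bethe vector of $K^+T$. Let $\mathbb C^-(\bar s)$ be the image of the Bethe vector of $\hat\kappa^{-1}(K^-)^{\mathsf T}T$ under the antimorphism $T_{ij}\mapsto T_{ji}$. Under (2) with $\xi=1$, these are right and left eigenvectors of $\operatorname{tr}K^+T(z)$ and $\operatorname{tr}K^-T(z)$, respectively.

**Theorem 3 (twists differing by rank one).** Let $n=0$ and suppose that (2) holds with $\xi=1$. For arbitrary $\kappa$ and arbitrary cardinalities,
$$\mathbb C^-(\bar s)\,\mathbb B^+(\bar t)=\mathcal N\det M .$$

Any invertible upper and lower triangular twists whose difference has rank one and no zero column can be brought to the form $K^\pm$. One multiplies $T$ on both sides by diagonal matrices.

**Example.** Take $\mathfrak{gl}(3)$, $c=1$, $\bar t=(0;3)$, $\bar s=(6;10)$, $\xi=1$ and the twist $(1,\kappa,1)$. In the order $t^1,t^2,s^1,s^2$,
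$$M=\begin{pmatrix}\frac15&0&-\frac15&0\\ \frac13&\frac{7\kappa}{12}-\frac43&\frac{5\kappa}8&-\frac{5\kappa}{24}\\ \frac4{15}&-\frac23&\frac{5\kappa}4-\frac35&-\frac\kappa4\\ 0&\frac16&0&-\frac16\end{pmatrix},\qquad\mathcal N=\frac6{7\kappa}.$$
So $\mathcal N\det M=-(\kappa-1)(15\kappa-16)/(840\kappa)$. The four terms of the sum formula (7) below give $(9+22-15\kappa-16/\kappa)/840$, which agrees.

## 3. Known facts used in the proofs

For two roots define
$$\omega(x,y)=\begin{cases}f_\nu(x,y)&\text{if both have colour }\nu\ne m,\\ g(x,y)&\text{if both have colour } m,\\ 1/f_{\nu+1}(x,y)&\text{if $x$ has colour $\nu+1$ and $y$ has colour }\nu,\\ 1&\text{otherwise.}\end{cases}$$

**(F1) Eigenvectors and transposition** ([3]; [2, §3.1]; [1, §3.3]). If $\bar t$ satisfies the Bethe equations, then $\mathbb B(\bar t)$ and $\mathbb C(\bar t)$ are eigenvectors of $\mathcal T(z)=\sum_i\varepsilon_iT_{ii}(z)$ with eigenvalue $\tau(z|\bar t)$.

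For any $\bar t$, both vectors have parity $\#\bar t^m$. The graded antimorphism $\Psi(T_{ij})=(-1)^{[i]([j]+1)}T_{ji}$ preserves vacuum expectation values. It sends $\mathbb B(\bar t)$ to $\mathbb C(\bar t)$, and $\mathbb C(\bar t)$ to $(-1)^{\#\bar t^m}\mathbb B(\bar t)$.

**(F2) Coproduct** ([3]; [1, §6.2]). Let $T=T^{(2)}T^{(1)}$. With the Koszul sign rule, the component form compatible with (1) is $T_{kl}=\sum_pT^{(1)}_{pl}\otimes T^{(2)}_{kp}$. Then
$$\mathbb B(\bar t)=\sum_{\bar t=I\sqcup J}\omega(J,I)\Bigl(\prod_{x\in I}\alpha^{(2)}_x\Bigr)\,\mathbb B^{(1)}(I)\otimes\mathbb B^{(2)}(J).\tag{6}$$
In particular, a diagonal twist only rescales Bethe vectors.

The statements about $\mathbb B$ need no dual vacuum. We use them also for constant upper unitriangular matrices with supercommuting entries. These satisfy (1), and arise from evaluation Verma modules by sending the evaluation point to infinity and rescaling the creation operators.

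**(F3) Two coefficients** ([1, §3.1 and Prop. 4.1]). Each monomial of $\mathbb B(\bar t)$ carries the colours of $\bar t$, where $T_{ij}$ with $i<j$ carries the colours $i,\dots,j-1$. Suppose all $\lambda_i=1$.

- If all roots have one colour $\nu\neq m$, then $\mathbb B(\bar t)=\prod_{x\in\bar t}T_{\nu,\nu+1}(x)|0\rangle$.
- If $\bar\sigma=(\sigma_i,\dots,\sigma_{j-1})$ has one root of each colour $i,\dots,j-1$, then the term of $\mathbb B(\bar\sigma)$ containing $T_{ij}$ is $\beta(\bar\sigma)T_{ij}(\sigma_i)|0\rangle$, where
$$\beta(\bar\sigma)=F(\bar\sigma)^{-1}\prod_{\nu=i+1}^{j-1}g_\nu(\sigma_\nu,\sigma_{\nu-1}).$$

**(F4) Sum formula** ([1, Props. 4.3 and 4.4]). The scalar product $S(\bar s|\bar t)=\mathbb C(\bar s)\mathbb B(\bar t)=S(\bar t|\bar s)$ equals
$$\sum\ \prod_{x\in\bar s_{\rm I}\cup\bar t_{\rm II}}\!\!\alpha_x\ \cdot\ \omega(\bar s_{\rm II},\bar s_{\rm I})\,\omega(\bar t_{\rm I},\bar t_{\rm II})\,Z(\bar s_{\rm I}|\bar t_{\rm I})\,Z(\bar t_{\rm II}|\bar s_{\rm II}).\tag{7}$$
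The sum runs over partitions of $\bar s$ and $\bar t$. The highest coefficient $Z$ is a model-independent rational function. It is zero unless its two arguments have equal cardinalities in each colour, and $Z(\emptyset|\emptyset)=1$.

**(F5) Properties of $Z$.** In the recursion [1, Prop. 4.5], each term is a smaller $Z$ times a coefficient. The only factors of this coefficient that involve both sets are $\pm g(t_{\rm I},s_{\rm I})f_\nu(\bar t^\nu\setminus t_{\rm I},s_{\rm I})$. Here $s_{\rm I},t_{\rm I}$ have the lowest occupied colour $\nu$, and they are absent from the smaller $Z$. All other factors depend on differences within $\bar s$ or within $\bar t$. Induction gives:

(a) For generic nonempty sets, $a\mapsto Z(\bar s+a|\bar t)$ tends to $0$ at infinity. Its poles are simple, and occur only where a root of $\bar s+a$ meets a root of $\bar t$ of the same colour.

Now take $s_*\in\bar s^\nu$ and $t_*\in\bar t^\nu$. Throughout, primes refer to the data with these two roots removed. The symbol $\sim$ means equality of polar parts at $s_*=t_*$, and $y$ denotes the common value, a root of colour $\nu$. By [2, Prop. 3.1]:

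(b) $Z(\bar s|\bar t)\sim g_{\nu+1}(t_*,s_*)\,\omega(\bar t',y)\,\omega(y,\bar s')\,Z(\bar s'|\bar t')$.

**(F6) The generalized model** ([17]; [1, §4.2]; [2, §5]). The vacuum expectation value of a product of monodromy entries at distinct points is a model-independent polynomial in the values of the $\lambda_i$ at these points. Any finite collection of such values occurs in some model, for instance in a tensor product of evaluation Verma modules.

## 4. The translation principle

In Sections 4 and 5, $\alpha_x$ denotes the rational function of the roots given by (2). It is unchanged under $\bar s\mapsto\bar s+a$. We prove identities of rational functions, all of which are regular in general position.

Fix $\kappa$ and the differences $\#\bar s^\nu-\#\bar t^\nu$. Consider a family of rational functions $W(\bar s|\bar t)$, one for each choice of cardinalities with these differences. We require symmetry within each $\bar s^\nu$ and each $\bar t^\nu$, where $\xi_x$ moves with $x$. Call the family *recursive* if the following hold for generic roots.

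**(R1)** The poles of $a\mapsto W(\bar s+a|\bar t)$ are simple, and occur only where a root of $\bar s+a$ meets a root of $\bar t$ of the same colour.

**(R2)** At $s_*=t_*=y$ of colour $\nu$,
$$W(\bar s|\bar t)\sim g_{\nu+1}(t_*,s_*)\,(-1)^{\delta_{\nu m}\#\bar t'^{\,m}}(\alpha_{s_*}-\alpha_{t_*})\,\omega(\bar s',y)\,\omega(\bar t',y)\,W(\bar s'|\bar t').$$

**(R3)** The limit $W^\infty(\bar s|\bar t)=\lim_{a\to\infty}W(\bar s+a|\bar t)$ is finite.

**Lemma 1.** A recursive family is determined by $W^\infty$.

*Proof.* By linearity we may assume $W^\infty=0$. Use induction on the number of roots. By (R1), (R2) and the induction hypothesis, the rational function $a\mapsto W(\bar s+a|\bar t)$ has no poles. It vanishes at infinity, so it is zero. ∎

**Lemma 2.** Let $b_1,b_2$ be translation-invariant rational functions of coloured sets, symmetric within each colour. Suppose that $b_2$ vanishes on sets containing a root of colour $m$. Put
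$$W(\bar s|\bar t)=\sum_{I\subset\bar s,\ J\subset\bar t}b_1(I)\,\omega(I,\bar s\setminus I)\;b_2(J)\,\omega(J,\bar t\setminus J)\;S(\bar s\setminus I|\bar t\setminus J),$$
where the $\alpha_x$ in $S$ are those of the full sets $\bar s,\bar t$. Then $W$ is recursive, and $W^\infty=b_1(\bar s)b_2(\bar t)$.

*Proof.* Properties (R1) and (R3), and the value of $W^\infty$, follow from (7) and (F5a).

For (R2), first regard the $\alpha_x$ in (7) as independent. A term is singular at $s_*=t_*$ only if both roots lie in the parts I, or both lie in the parts II. By (F5b), its polar part is the corresponding term of $S(\bar s'|\bar t')$ multiplied by
$$g_{\nu+1}(t_*,s_*)\,\omega(y,\bar s'_{\rm I})\,\omega(\bar s'_{\rm II},y)\,\omega(\bar t'_{\rm I},y)\,\omega(y,\bar t'_{\rm II}),$$
and by $\alpha_{s_*}$ in the first case or $-\alpha_{t_*}$ in the second. Hence
$$S(\bar s|\bar t)\sim g_{\nu+1}(t_*,s_*)(\alpha_{s_*}-\alpha_{t_*})\,\omega(\bar s',y)\,\omega(\bar t',y)\,\widetilde S(\bar s'|\bar t'),\tag{8}$$
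where $\widetilde S$ is computed with $\tilde\alpha_x=\alpha_x\,\omega(y,x)/\omega(x,y)$.

If $x$ has colour $\mu$, then (2) gives $\alpha_x=\alpha'_x\,\ell_{\mu+1}(x,y)/\ell_\mu(x,y)$. Comparing with the definition of $\omega$, we get $\tilde\alpha_x=\alpha'_x$, except that $\tilde\alpha_x=-\alpha'_x$ when $\mu=\nu=m$. Each term of $\widetilde S$ has exactly $\#\bar t'^{\,m}$ factors $\tilde\alpha_x$ of colour $m$. This produces the sign in (R2).

Now apply (8) to each term of $W$ with $s_*\notin I$ and $t_*\notin J$. The other terms are regular. The extra factors $\omega(I,y)\omega(J,y)$ complete those from (8) to $\omega(\bar s',y)\omega(\bar t',y)$. The sign is the same in all nonzero terms, because $J^m=\emptyset$. This proves (R2). ∎

## 5. The determinant is recursive

**Lemma 3.** For arbitrary $\kappa$ and $\xi$, the family $\mathcal N\det M$ with $\#\bar s^m=\#\bar t^m$ is recursive. For $\kappa=\xi=1$, so is the family $\mathcal N\det M^\circ$ with $\#\bar s^m=\#\bar t^m+1$.

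*Proof.* **Symmetry.** Permuting roots of a colour other than $m$ permutes rows and columns in the same way. A transposition in $\bar s^m$ exchanges two columns. A transposition in $\bar t^m$ exchanges two columns and two pairs of rows. In both cases the determinant changes sign, and so does $H$. For $M^\circ$ this remains true for transpositions involving $s^m_0$, because the columns of $M$ sum to zero by (4).

**Property (R1).** Translate $\bar s$ by $a$, and continue to write $\bar s$ for the translated set. For generic roots, different pairs $(s,t)\in\bar s\times\bar t$ produce singularities at different values of $a$.

An entry of $M$ can have a pole only at $s=t+c$, and only in a row $(i,t)$ or $(i,s)$. By (3), the polar part of row $(i,t)$ is
$$\kappa_i\bigl(\ell_i(\hat t,s)-1\bigr)L_i(s|\bar s\setminus s)\,(p_t-p_s).$$
A row $(i,s)$ has $i>1$, so it does not involve $\xi$. Its polar part is
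$$\bigl(\ell_i(\hat s,t)-1\bigr)L_i(t|\bar t\setminus t)\,(p_t-p_s).$$
Thus the residue matrix has rank at most one, and the determinant has at most a simple pole.

Such a pole requires either that $s$ and $t$ have the same colour, or that both lie in $X_i$. In the first case it is cancelled by the zero of the factor $f(t,s)$ of $P$. In the second it is cancelled by the zero of the factor
$$\frac1{f(t+c,s)}=\frac{t-s+c}{t-s+2c}.$$

This last factor has a pole at $\hat t=\hat s$. There both $L_i(\hat t|\bar t)$ and $L_i(\hat s|\bar s)$ vanish, so $\Delta_i(\hat t)=0$. Rows $(i,t)$ and $(i,s)$ then coincide, and the determinant vanishes.

The only remaining poles are the simple poles of $f(\bar t^\nu,\bar s^\nu)$. The whole argument also applies after deleting a column.

**Property (R3).** As $a\to\infty$ we have $P\to1$. The entries joining a row labelled by one set to a column of the other tend to zero. Thus
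$$M\longrightarrow M^\infty=M(\bar s|\emptyset)\oplus M(\emptyset|\bar t),\tag{9}$$
where the two summands may be rectangular.

**Property (R2).** By symmetry we may take $s_*$ and $t_*$ to be the last roots of their colour $\nu$. The matrix is regular at $s_*=t_*=y$, and we evaluate it there. For $i\in\{\nu,\nu+1\}$ put
$$\ell_i(u)=\ell_i(u,y),\qquad A_i=L_i(y|\bar s'),\qquad B_i=L_i(y|\bar t').$$
Write $\xi_*=\xi_{t_*}$, and define the linear form
$$\rho_i(p)=\kappa_iA_i\,p_{s_*}-\xi_*^{\delta_{i1}}B_i\,p_{t_*}-\varphi'_i(y;p').$$
Then
$$\Delta_i(u)=\ell_i(u)\Delta'_i(u),\qquad \varphi_i(u;p)=\ell_i(u)\varphi'_i(u;p')+\bigl(\ell_i(u)-1\bigr)\rho_i(p).\tag{10}$$
The second identity holds because both sides vanish at $u=\infty$ and have the same simple poles and residues.

Exactly one of $s_*,t_*$ belongs to $X_i$. Since $\ell_i$ vanishes at its shifted point, (3) and (10) show that its row is $\rho_i$. Every other row of block $i$ is
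$$\ell_i(\hat x)\,(M'p')_{i,x}-\bigl(\ell_i(\hat x)-1\bigr)\rho_i(p).$$
The rows of all other blocks are those of $M'$.

Row operations remove the multiples of $\rho_i$ and make the matrix block triangular. The rows $(\rho_\nu,\rho_{\nu+1})$ occupy the positions $(t_*,s_*)$ if $\nu\le m$, and $(s_*,t_*)$ if $\nu>m$. Their $2\times2$ block therefore has determinant
$$\varepsilon_\nu\bigl(\kappa_\nu A_\nu B_{\nu+1}-\xi_*\kappa_{\nu+1}A_{\nu+1}B_\nu\bigr)=\varepsilon_\nu\kappa_\nu\xi_*A_\nu B_\nu(\alpha_{t_*}-\alpha_{s_*}),$$
by (2). Hence
$$\det M=\varepsilon_\nu\kappa_\nu\xi_*A_\nu B_\nu(\alpha_{t_*}-\alpha_{s_*})\prod_{i=\nu}^{\nu+1}\prod_{x\in X'_i}\ell_i(\hat x)\cdot\det M'.\tag{11}$$
The same holds for $M^\circ$, on setting $p_{s^m_0}=0$.

It remains to collect the prefactors. We use $f(y,t+c)=1/f(t,y)$ and $f(s-c,y)=1/f(y,s)$.

- If $t_*\in X_i$, then $\ell_i(u)=f(y,u)$, and $\prod_{x\in X_i'}\ell_i(\hat x)=f(y+c,\bar s\cap X_i)\big/f(\bar t'^{\,\nu},y)$.
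- If $s_*\in X_i$, then $\ell_i(u)=f(u,y)$, and $\prod_{x\in X_i'}\ell_i(\hat x)=f((\bar t\cap X_i)+c,y)\big/f(y,\bar s'^{\,\nu})$.

For $\nu\neq m$ each case occurs once. For $\nu=m$ the first case occurs twice. Consequently
$$\frac P{P'}\prod_{i=\nu}^{\nu+1}\prod_{x\in X'_i}\ell_i(\hat x)\sim g(t_*,s_*)\left(\frac{f(y,\bar s'^{\,m})}{f(\bar t'^{\,m},y)}\right)^{\delta_{\nu m}}.$$
The definitions also give
$$A_\nu\frac{F(\bar s')}{F(\bar s)}=\omega(\bar s',y)\,h(\bar s'^{\,m},y)^{\delta_{\nu m}},\qquad B_\nu\frac{F(\bar t')}{F(\bar t)}=\omega(\bar t',y)\,h(\bar t'^{\,m},y)^{\delta_{\nu m}}.$$
Finally, $\mathcal N/\mathcal N'$ contains the factor $-1/(\kappa_\nu\xi_*)$.

For $\nu\ne m$ we have $H=H'$ and $\varepsilon_\nu=\varepsilon_{\nu+1}$, so (R2) follows. For $\nu=m$,
$$\frac H{H'}=-\frac{g(y,\bar t'^{\,m})}{h(\bar s'^{\,m},y)f(y,\bar s'^{\,m})}.$$
The extra factors then multiply to $-g(y,\bar t'^{\,m})/g(\bar t'^{\,m},y)=-(-1)^{\#\bar t'^{\,m}}$. Since $\varepsilon_{m+1}=-\varepsilon_m$, we again get (R2). ∎

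## 6. Proof of Theorem 1

In Lemma 2, let $b_1=b_2$ be $1$ on the empty set and $0$ otherwise. Then $S$ is recursive, with $S^\infty=0$ for nonempty sets. For empty sets both sides of the theorem equal $1$. By Lemmas 1 and 3, it suffices to show that $\det M^\infty=0$ for nonempty sets.

If $\bar t^m\neq\emptyset$, the summand $M(\emptyset|\bar t)$ in (9) has more rows than columns. So the rows of $M^\infty$ are dependent.

Suppose that $\bar t^m=\bar s^m=\emptyset$ and that some colour below $m$ is occupied. Let $\nu\le\mu$ be the smallest and largest such colours. In $M^\infty$:

- the rows $(\nu,x)$ with $x\in\bar t^\nu$ involve only the columns $\bar t^\nu$;
- the rows $(\mu+1,x)$ with $x\in\bar s^\mu$ involve only the columns $\bar s^\mu$.

The indices $\nu$ and $\mu+1$ are even and distinct, so one of them is unmarked. By (4), the corresponding square submatrix has zero row sums. Its rows are therefore dependent.

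Otherwise all occupied colours exceed $m$. Let $\nu\le\mu$ be the extreme ones. The same argument applies to the rows $(\nu,x)$ with $x\in\bar s^\nu$ and the rows $(\mu+1,x)$ with $x\in\bar t^\mu$, because one of the odd indices $\nu,\mu+1$ is unmarked. ∎

## 7. Proof of Theorem 2

Formula (5) follows by applying $\Psi$ and using the signs in (F1). By continuity we may assume that $z$ is generic.

Suppose that $\xi=1$ and that only $\kappa_l$ differs from $1$. Adding all other columns to a chosen one and using (4) gives
$$\det M=(\kappa_l-1)\det M^{(l)}.\tag{12}$$
In particular, $\det M^{(l)}$ does not depend on the chosen column.

### 7.1 Diagonal entries

Keep $\bar s,\bar t,z$ fixed, and let only $\kappa_i$ differ from $1$. By (F6), choose a model in which the values $\lambda_i(x)$, $x\in\bar s$, are divided by $\kappa_i$, while all other values of the $\lambda$'s on $\bar s\cup\bar t\cup\{z\}$ are unchanged. In this model (2) holds with the twist $\kappa$.

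By (F1) and (F2), $\mathbb C(\bar s)$ is then an eigenvector of $\mathcal T(z)+\varepsilon_i(\kappa_i-1)T_{ii}(z)$. Its eigenvalue $\tau_\kappa$ tends to $\tau(z|\bar s)$ as $\kappa_i\to1$. As in [7],
$$\varepsilon_i(\kappa_i-1)\,\mathbb C(\bar s)T_{ii}(z)\mathbb B(\bar t)=\bigl(\tau_\kappa-\tau(z|\bar t)\bigr)S(\bar s|\bar t).$$
Insert Theorem 1 and (12), divide by $\kappa_i-1$, and let $\kappa_i\to1$. By (F6) the matrix element tends to that of the original model. This proves the case $i=j$.

### 7.2 Off-diagonal entries: reduction to scalar products

Let $i<j$, and let $\pi\in\{0,1\}$ be the parity of $T_{ij}$. Let $\theta$ have parity $\pi$ and satisfy $\theta^2=0$. In (6) take $T^{(1)}=T$ and $T^{(2)}_{kl}=\delta_{kl}+\delta_{ki}\delta_{lj}\theta$, acting on the span of $1$ and $\theta$ with vacuum $1$.

The composite model has the same $\lambda$'s, and its transfer matrix is $\mathcal T(z)\otimes1+\varepsilon_iT_{ji}(z)\otimes\theta$. By (F3), its Bethe vector with roots $\bar s$ is $\mathbb B(\bar s)\otimes1+V\otimes\theta$, where
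$$V=\sum_{\bar\sigma}\beta(\bar\sigma)\,\omega(\bar\sigma,\bar s\setminus\bar\sigma)\,\mathbb B(\bar s\setminus\bar\sigma).$$
Here $\bar\sigma$ runs over the subsets of $\bar s$ consisting of one root of each colour $i,\dots,j-1$.

The $\theta$-component of the eigenvector equation is
$$\mathcal T(z)V+\varepsilon_i(-1)^{\pi\#\bar s^m}T_{ji}(z)\mathbb B(\bar s)=\tau(z|\bar s)V.$$
Apply $\mathbb C(\bar t)$, then use (5) and $\#\bar s^m-\#\bar t^m=\pi$. This gives
$$\mathbb C(\bar s)T_{ij}(z)\mathbb B(\bar t)=\varepsilon_j\bigl(\tau(z|\bar s)-\tau(z|\bar t)\bigr)\,G,\qquad
G=\sum_{\bar\sigma}\beta(\bar\sigma)\,\omega(\bar\sigma,\bar s\setminus\bar\sigma)\,S(\bar s\setminus\bar\sigma|\bar t).$$
By Lemma 2, $G$ is recursive. Its limit $G^\infty$ is $0$ if $\bar t\ne\emptyset$, and $\beta(\bar s)$ if $\bar t=\emptyset$.

### 7.3 Off-diagonal entries: identification with the determinant

For $\pi=1$, the family $\mathcal ND_{ij}$ is recursive by Lemma 3. For $\pi=0$, let $l=j$ if $j\le m$ and $l=i$ if $i>m$. Divide the recursive family $\mathcal N\det M$ by $\kappa_l-1$ and set $\kappa_l=1$. Formula (12) applies to every member of the family, because $\bar s$ is never empty. So $\mathcal ND_{ij}$ is recursive in this case too. By Lemma 1, it remains to compare the limits.

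*The case $\bar t\neq\emptyset$.* If $\pi=1$, the matrix $M(\emptyset|\bar t)$ has at least as many rows as columns, and has zero row sums. Its rows are dependent, so the limit is zero.

If $\pi=0$ and $\bar t^m\neq\emptyset$, then $\det M^\infty$ vanishes identically in $\kappa_l$. If $\pi=0$ and $\bar t^m=\emptyset$, both summands in (9) are square, and each is singular at $\kappa_l=1$. Then $\det M^\infty=O((\kappa_l-1)^2)$. In both cases (12) shows that the limit is zero.

*The case $\bar t=\emptyset$.* Here $\bar s=(\sigma_i,\dots,\sigma_{j-1})$ and $\mathcal N=1/F(\bar s)$. Write $p_\nu=p_{\sigma_\nu}$. By (3), the row labelled by $\sigma_\nu$ is
$$(\kappa_{\nu+1}-1)p_\nu+\kappa_{\nu+1}\,g_{\nu+1}(\sigma_{\nu+1},\sigma_\nu)(p_\nu-p_{\nu+1})\qquad(\nu<m),$$
$$(\kappa_\nu-1)p_\nu+\kappa_\nu\, g_\nu(\sigma_\nu,\sigma_{\nu-1})(p_\nu-p_{\nu-1})\qquad(\nu>m).$$
The second term is absent when the neighbouring root does not exist.

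So $M$ is triangular if $\pi=0$, and $M^\circ$ is a direct sum of two triangular matrices if $\pi=1$. Using (12) when $\pi=0$, we find in all cases
$$D_{ij}=\prod_{\nu=i+1}^{j-1}g_\nu(\sigma_\nu,\sigma_{\nu-1}).$$
Thus $\mathcal ND_{ij}=\beta(\bar s)$. The limits agree, and hence $G=\mathcal ND_{ij}$. ∎

## 8. Proof of Theorem 3

For a numerical upper unitriangular matrix $K$, let $b_K(\bar t)$ be the Bethe vector of the constant monodromy matrix $K$. It is a translation-invariant rational function. Put $\widetilde K=\hat\kappa^{-1}(K^-)^{\mathsf T}$.

By (6), $\mathbb C^-(\bar s)\mathbb B^+(\bar t)$ is the function $W$ of Lemma 2 with $b_1=b_{\widetilde K}$ and $b_2=b_{K^+}$. By Lemmas 1–3 and (9), it suffices to prove
$$b_{K^+}(\bar t)=(\mathcal N\det M)(\emptyset|\bar t),\qquad b_{\widetilde K}(\bar s)=(\mathcal N\det M)(\bar s|\emptyset).\tag{13}$$

**The left sides.** Formula (6) gives
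$$b_{KK'}(\bar t)=\sum_{\bar t=I\sqcup J}b_K(I)\,\omega(I,J)\,b_{K'}(J).$$
Let $Y=\sum_\nu y_\nu E_{\nu,\nu+1}$. The product of the matrices $1+y_\nu E_{\nu,\nu+1}$ is $1+Y$ in decreasing order of $\nu$, and $(1-Y)^{-1}$ in increasing order. By (F3),
$$b_{1+Y}(\bar t)=F(\bar t)^{-1}\prod_\nu y_\nu^{\#\bar t^\nu},\qquad b_{(1-Y)^{-1}}(\bar t)=\prod_\nu y_\nu^{\#\bar t^\nu}.$$
With $U=\sum_\nu E_{\nu,\nu+1}$, comparison of entries gives
$$K^+=(1-U)(1-\hat\kappa^{-1}U)^{-1},\qquad \widetilde K=(1-U\hat\kappa)^{-1}(1-U).$$
Therefore
$$F(\bar t)\,b_{K^+}(\bar t)=\prod_\nu\sum_{\bar t^\nu=I\sqcup J}(-1)^{\#I}\kappa_\nu^{-\#J}f(I,J)f(J,\bar t^{\nu-1}),\tag{14}$$
$$F(\bar s)\,b_{\widetilde K}(\bar s)=\prod_\nu\sum_{\bar s^\nu=I\sqcup J}(-1)^{\#I}\kappa_{\nu+1}^{\#J}f(J,I)f(\bar s^{\nu+1},J).\tag{15}$$

**The right sides.** The matrices $M(\emptyset|\bar t)$ and $M(\bar s|\emptyset)$ are block triangular with respect to colour. Their diagonal blocks of colour $\nu$ have entries
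$$\kappa_\nu\delta_{xw}-\frac{L_\nu(w|\bar t\setminus w)}{h(x,w)}\qquad\text{and}\qquad-\delta_{xw}+\frac{\kappa_{\nu+1}L_{\nu+1}(w|\bar s\setminus w)}{h(w,x)},$$
respectively. Expand their determinants in principal minors, and use Cauchy's identity
$$\det_{x,w\in J}\frac1{h(x,w)}=\prod_{x,w\in J,\ x\ne w}\frac1{f(x,w)}.$$
The first determinant is $(-\kappa_\nu)^{\#\bar t^\nu}$ times the $\nu$-th factor of (14). The second is the $\nu$-th factor of (15). This proves (13). ∎

## 9. The trigonometric case

Let $n=0$, and consider the $U_q(\widehat{\mathfrak{gl}}_m)$ models and Bethe vectors of [4], with $q\neq0,\pm1$ and
$$f(u,v)=\frac{qu-q^{-1}v}{u-v}.$$
General position now means that the roots are nonzero and that no ratio of two of them lies in $\{1,q^{\pm2},q^{\pm4}\}$. The conditions on $T$ and $\alpha_x$ are as before.

Fix an index $d$. Put $o_i=0$ for $i<d$, and $o_i=\infty$ for $i\ge d$. Define $M$ and $\mathcal N$ as in Section 2, with the new $f$, with $\xi=1$, and with the following changes:

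- $\hat x=q^2x$ for $x\in\bar t$, and $\hat x=q^{-2}x$ for $x\in\bar s$;
- in $P$, replace $(\bar t\cap X_i)+c$ by $q^2(\bar t\cap X_i)$;
- in $\varphi_i$, replace $\ell_i(u,w)-1$ by $\ell_i(u,w)-\ell_i(o_i,w)$.

**Theorem 4.** Suppose that (2) holds, that $\kappa_i=1$ for $i\neq d$, and that $\#\bar s^\nu=\#\bar t^\nu=r_\nu$. Put $r_0=r_m=0$. Then
$$\mathbb C(\bar s)\mathbb B(\bar t)=q^{-2r_{d-1}}\mathcal N\det M .$$
If also $\kappa_d=1$ and $\bar s\ne\emptyset$, then
$$\mathbb C(\bar s)T_{dd}(z)\mathbb B(\bar t)=q^{-r_{d-1}-r_d}\bigl(\tau(z|\bar s)-\tau(z|\bar t)\bigr)\,\mathcal N\det M^{(d)} .$$

*Proof.* We use the following results of [4, §§4.2–4.3]. Formula (7) holds with $Z(\bar t_{\rm II}|\bar s_{\rm II})$ replaced by $Z_{q^{-1}}(\bar t_{\rm II}^{-1}|\bar s_{\rm II}^{-1})$. The recursion described in (F5) and the residue formula (F5b) hold with $g(t,s)$ replaced by
$$g^{(l)}(t,s)=\frac{(q-q^{-1})\,t}{t-s}.$$
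The factors of the recursion that involve only one set are homogeneous of degree zero.

Inverting $q$ and all roots preserves $f$, and sends $g^{(l)}(s,t)$ to $-g^{(l)}(t,s)$. Hence, under $\bar s\mapsto a\bar s$, both highest coefficients are regular at $a=0$. For nonempty sets, both vanish at $a=\infty$.

In (R1)–(R3), replace translation by this dilation, and replace $g_{\nu+1}$ by $g^{(l)}$. Property (R1) now includes regularity at $a=0$. Lemma 1 is unchanged. The proof of Lemma 2 shows that $S$ is recursive, with $S^\infty=0$ for nonempty sets.

Now follow the proof of Lemma 3. The prefactor and all entries of $M$ are bounded at $a=0$ and $a=\infty$. The poles at $s=\hat t$ and $\hat s=\hat t$ cancel as before. Identity (10) holds with $\ell_i(u)-\ell_i(o_i)$ in place of $\ell_i(u)-1$, because both sides have the same poles and residues and vanish at $o_i$. The two special rows become $\ell_i(o_i)\rho_i$. So (11) acquires the factor
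$$\ell_\nu(o_\nu)\,\ell_{\nu+1}(o_{\nu+1})=q^{2\delta_{\nu,d-1}}.$$
We still have $f(y,\hat t)=1/f(t,y)$ and $f(\hat s,y)=1/f(y,s)$, and now $f(t_*,s_*)\sim g^{(l)}(t_*,s_*)$. Hence $q^{-2r_{d-1}}\mathcal N\det M$ is recursive.

It remains to show that its limit vanishes for nonempty sets. The row sums of block $i$ equal $\Delta_i(o_i)$, which is zero for $i\ne d$. Let $\nu\le\mu$ be the extreme occupied colours.

- If $\nu<d$, then $o_\nu=0$. As $a\to\infty$, the rows $(\nu,x)$ with $x\in\bar t^\nu$ become supported on the columns $\bar t^\nu$, and their sums are zero.
- Otherwise $\mu+1>d$ and $o_{\mu+1}=\infty$. The rows $(\mu+1,x)$ with $x\in\bar s^\mu$ become supported on the columns $\bar s^\mu$, and their sums are zero.

In either case $\det M\to0$, and Lemma 1 gives the first formula.

The row sums of block $d$ are $(\kappa_d-1)q^{r_{d-1}-r_d}$. Therefore $\det M=(\kappa_d-1)q^{r_{d-1}-r_d}\det M^{(d)}$. The argument of Section 7.1, applied in the generalized model of [4, §3], gives the second formula. ∎

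## References

HLPRS stands for A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy and N. Slavnov. PRS stands for the last three of these authors.

1. HLPRS, *Scalar products of Bethe vectors in the models with gl(m|n) symmetry*, Nucl. Phys. B 923 (2017) 277.
2. HLPRS, *Norm of Bethe vectors in models with gl(m|n) symmetry*, arXiv:1705.09219.
3. HLPRS, *Current presentation for the double super-Yangian DY(gl(m|n)) and Bethe vectors*, Russ. Math. Surv. 72 (2017) 33.
4. HLPRS, *Scalar products and norm of Bethe vectors for integrable models based on $U_q(\widehat{\mathfrak{gl}}_m)$*, arXiv:1711.03867.
5. N. Slavnov, *Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz*, Theor. Math. Phys. 79 (1989) 502.
6. S. Belliard and PRS, *The algebraic Bethe ansatz for scalar products in SU(3)-invariant integrable models*, arXiv:1207.0956.
7. S. Belliard and PRS, *Form factors in SU(3)-invariant integrable models*, arXiv:1211.3968.
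8. PRS, *Zero modes method and form factors in quantum integrable models*, arXiv:1412.6037; see also arXiv:1312.1488.
9. HLPRS, *Scalar products of Bethe vectors in models with gl(2|1) symmetry 2*, arXiv:1606.03573; *Form factors of the monodromy matrix entries in gl(2|1)-invariant integrable models*, arXiv:1607.04978.
10. N. Slavnov, *Scalar products in GL(3)-based models with trigonometric R-matrix. Determinant representation*, arXiv:1501.06253.
11. PRS, *Determinant representations for form factors in quantum integrable models with GL(3)-invariant R-matrix*, arXiv:1406.5125.
12. PRS, *Nested algebraic Bethe ansatz in integrable models: recent results*, arXiv:1803.00103.
13. V. Tarasov and A. Varchenko, *Asymptotic solutions to the quantized Knizhnik–Zamolodchikov equation and Bethe vectors*, arXiv:hep-th/9406060.
14. A. Cavaglià, N. Gromov and F. Levkovich-Maslyuk, *Separation of variables and scalar products at any rank*, arXiv:1907.03788.
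15. N. Gromov, F. Levkovich-Maslyuk and P. Ryan, *Determinant form of correlators in high rank integrable spin chains via separation of variables*, arXiv:2011.08229.
16. N. Gromov, N. Primi and P. Ryan, *Form-factors and complete basis of observables via separation of variables for higher rank spin chains*, arXiv:2202.01591.
17. V. Korepin, *Calculation of norms of Bethe wave functions*, Commun. Math. Phys. 86 (1982) 391.
18. I. Kostov and Y. Matsuo, *Inner products of Bethe states as partial domain wall partition functions*, JHEP 10 (2012) 168.
19. J. M. Maillet and V. Terras, *On the quantum inverse scattering problem*, Nucl. Phys. B 575 (2000) 627; F. Göhmann and V. Korepin, *Solution of the quantum inverse problem*, J. Phys. A 33 (2000) 1199.
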